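\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Otilde}{\tilde{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{A Near-Optimal Subset Distance Oracle for Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex undirected unweighted planar graph with $k$ terminals. A \emph{subset distance oracle} reports the exact distance between two given terminals without access to $G$. Abboud, Gawrychowski, Mozes and Weimann [SODA'18] gave such an oracle of essentially optimal size $\Otilde(\sqrt{kn})$ with query time $\Otilde(n^{3/4})$. Their main open question was whether the query time can be lowered to $\Otilde(1)$.

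We give an oracle with \emph{constant} query time and size $O(n^{\eps}\sqrt{kn})$, for every fixed $\eps>0$. This answers the question up to the factor $n^\eps$ in the size. The construction starts from the recent quadratic bound on facial distance patterns. We prove a counterpart of that bound for the patterns of a set of terminals, and we show how to search a separator in constant time while paying only once for each pattern.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $G$ be an undirected unweighted planar graph with $n$ vertices, and let $T$ be a set of $k$ \emph{terminals}. How much space is needed to answer distance queries between terminals quickly? If query time is ignored, the answer is $\min\{k^2,\sqrt{kn}\}$ bits up to logarithmic factors. The lower bound is due to Gavoille, Peleg, P\'erennes and Raz~\cite{GPPR04}, and the upper bound to Abboud, Gawrychowski, Mozes and Weimann~\cite{AGMW18}. The latter authors turned their encoding into a \emph{subset distance oracle} of size $\Otilde(\sqrt{kn})$ with query time $\Otilde(\min\{n^{3/4},\sqrt{kn}\})$. They named as their main open question whether this time can be improved, possibly to $\Otilde(1)$.

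Later work does not provide fast queries in this space. The emulator of~\cite{CGMW18} has size $\Otilde(\sqrt{kn})$, but a query must search it. Oracles for all pairs of vertices have size $n^{1+o(1)}$ with query time $\log^{2+o(1)}n$~\cite{CGLMPWW23,MP26}, or size $O(n^{3/2+\eps})$ with constant query time~\cite{FMW21,FMW26}, however few the terminals are. The recent $\Otilde(n^{1/3})$-bit labels of~\cite{RW26} require the terminals to lie on one face. To our knowledge, the smallest oracle with polylogarithmic query time had size $\min\{k^2,n^{1+o(1)}\}$. We obtain size $O(n^\eps\sqrt{kn})$ with constant query time (\cref{thm:oracle}).

Space is counted in words of $\Theta(\log n)$ bits, and hidden constants may depend on $\eps$.

\step{Patterns.}
Let $s_1,\dots,s_b$ be vertices, called \emph{sites}, that appear in this order on a face. For a vertex $v$ write $y^v=(d(v,s_1),\dots,d(v,s_b))$. An \emph{arc} is an interval $I=\{i,\dots,j\}$ of site indices. The \emph{pattern} of a vector $y$ on $I$ is $(y_{i+1}-y_i,\dots,y_j-y_{j-1})$, and the pattern of $v$ is that of $y^v$. For a set $A$ of vectors or vertices, $c_I(A)$ is the number of distinct patterns on $I$.

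\begin{definition}
Two vectors over $\{-1,1\}$ have a \emph{forbidden configuration} if, on some four positions taken in order, one reads $(-1,1,-1,1)$ and the other reads $(1,-1,1,-1)$.
\end{definition}

Li and Parter~\cite{LP19} showed that planarity excludes this configuration, and deduced that a face of length $K$ in an unweighted graph has $O(K^3)$ patterns. Fredslund-Hansen, Mozes and Weimann~\cite[Theorem 1]{FMW26} improved this to the tight bound $O(K^2)$. Their proof uses the fact that differences around a face sum to zero, together with the following lemma. It goes back to Leclerc and Zelevinsky~\cite{LZ98}, and is proved in~\cite{FMW26} by counting the branching nodes of a trie.

\begin{lemma}[{\cite[Lemma 1]{FMW26}}]\label{lem:trie}
A family of vectors in $\{-1,1\}^L$ with exactly $r$ ones each, no two of which have a forbidden configuration, has at most $r(L-r)+1$ members.
\end{lemma}

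The quadratic bound suggests how to build the oracle. Suppose that a shortest path with $K$ vertices separates the graph. Split it recursively into arcs, and store one record for each pattern of a terminal on each arc. An arc with $\ell$ sites has $O(\min\{k,\ell^2\})=O(\ell\sqrt k)$ such patterns, so one level of the recursion costs $O(K\sqrt k)$. For $K=\sqrt n$ this is exactly the optimal $\sqrt{kn}$. The cubic bound would give $k^{2/3}\sqrt n$.

\step{Limitations of the quadratic bound.}
Two obstacles remain. First, the separating path can be much longer than $\sqrt n$. Take a $t\times t$ grid, replace each edge by a path of length $t$, and let $k=t$. Then $n=\Theta(t^3)$ and $K=\Theta(t^2)$, so $K\sqrt k=\Theta(t^{5/2})$ while $\sqrt{kn}=\Theta(t^2)$. Second, knowing that there are few patterns does not tell a query in which arc its shortest path crosses the separator.

\step{The new oracle.}
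\cref{sec:count} removes the first obstacle. It shows that the terminals have only $\Otilde(K+\sqrt{kn})$ patterns in total on any family of disjoint arcs. \cref{sec:search} removes the second. It narrows a polynomial number of sub-arcs down to three candidates in constant time, using tables indexed by rounded patterns. \cref{lem:trie} bounds the size of these tables, though any polynomial bound would do at that step. \cref{sec:oracle} assembles the oracle.

Several ingredients come from earlier work. Tables indexed by patterns were used for oracles in~\cite{FMW21}. The fact that adjacent vertices have almost equal patterns is from~\cite{MWW22}. Slices with small separators are the basis of~\cite{AGMW18}, following Baker~\cite{Baker94}. Recursing on arcs while merging vertices that behave alike is reminiscent of the multiple-source shortest paths algorithm of~\cite{DKPW22}. Our candidate test is a many-way analogue of point location in planar Voronoi diagrams~\cite{CDW17,GMWW18}. The smoothing in its proof is a standard variation-diminishing transformation~\cite{MSW59}. Shortest-path separators and thin BFS levels go back to~\cite{LT79,Thorup04}.

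\step{Implications.}
\begin{itemize}[leftmargin=2em]
\item \textbf{Sublinear space with constant query time.} The oracle has truly sublinear size whenever $k\le n^{1-\Omega(1)}$. For $k=\sqrt n$ the size drops from $O(n)$ to $O(n^{3/4+\eps})$, and the exponent $3/4$ is optimal.
\item \textbf{Almost optimal space.} Letting $\eps$ tend to zero slowly gives size $n^{o(1)}\sqrt{kn}$ with query time bounded by any prescribed function that tends to infinity. We do not know how to replace the factor $n^{o(1)}$ by the polylogarithmic factor of~\cite{AGMW18} while keeping polylogarithmic query time.
\item \textbf{Integer lengths.} By subdividing edges, a connected planar graph with positive integer lengths of total $W$ has an oracle of size $O(W^\eps\sqrt{kW})$ with constant query time.
\end{itemize}

\section{The Pattern Bound for Terminals}\label{sec:count}
In this section we prove the counting theorem:

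\begin{theorem}\label{thm:count}
Let $H$ be a simple connected unweighted plane graph with $N$ edges. Suppose that the sites are consecutive vertices of a face bounded by a simple cycle of length $K$. Let $T$ be a set of $k\ge1$ vertices and let $\cI$ be a family of disjoint arcs. Then $\sum_{I\in\cI}c_I(T)=O(K\sqrt k)$. Moreover, for every integer $w\ge1$,
\[
\sum_{I\in\cI}c_I(T)=O\bigl((K+N/w+kw)\log^2N\bigr).
\]
\end{theorem}

We will use the following \emph{crossing property}. If $z_1,z_2,z_3,z_4$ appear in this order on a face, then every connected subgraph containing $z_1$ and $z_3$ meets every connected subgraph containing $z_2$ and $z_4$.

Call a cyclic sequence $g$ \emph{unimodal} if every set $\{i:g_i\le\lambda\}$ is a cyclic interval. A unimodal sequence with values in $\{-1,0,1\}$ changes value at most four times. The next lemma is the argument of Li and Parter~\cite{LP19}; see also~\cite{ZP26} for weighted graphs.

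\begin{lemma}\label{lem:unimodal}
Let $z_1,\dots,z_m$ appear in this order on a face of a connected plane graph with nonnegative edge lengths. For all vertices $u,v$, the sequence $g_i=d(u,z_i)-d(v,z_i)$ is unimodal.
\end{lemma}
\begin{proof}
Otherwise there are positions $a,b,c,e$ in cyclic order with $\max\{g_a,g_c\}<\min\{g_b,g_e\}$. Take shortest paths from $u$ to $z_a$ and $z_c$, and from $v$ to $z_b$ and $z_e$. By the crossing property, some vertex $p$ lies on one path of each kind, say those to $z_a$ and $z_b$. The triangle inequality gives $g_a\ge d(u,p)-d(v,p)\ge g_b$, a contradiction.
\end{proof}

\begin{proof}[Proof of \cref{thm:count}]
For an arc $I$ with at least three sites, draw inside the face a new path with $|I|-1$ edges between the ends of $I$. No distance changes, and $I$ now lies on a face of length $2(|I|-1)$. Hence $c_I(T)=O(|I|^2)$ by~\cite[Theorem 1]{FMW26}, and this is trivial for shorter arcs. Since also $c_I(T)\le k$, we get $c_I(T)=O(|I|\sqrt k)$, and the first bound follows.

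For the second bound, make the given face the outer face. Replace each vertex of degree greater than three by a cycle of zero-length edges. Represent a site by a copy on the outer face, and a terminal by any copy. Distances are unchanged, $N$ and $K$ grow by constant factors, and the maximum degree is now three. All pattern entries lie in $\{-1,0,1\}$.

For a connected subgraph $W$, let $\ell_I(W)$ be the number of coordinates in which the patterns on $I$ of the vertices of $W$ are not all equal. We say that $W$ is \emph{live} for $I$ if $\ell_I(W)>0$. We need two facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item $\sum_{I\in\cI}\ell_I(W)\le4|E(W)|$. Indeed, for an edge $pp'$ the sequence $y^p-y^{p'}$ is unimodal with values in $\{-1,0,1\}$. So the patterns of $p$ and $p'$ differ in at most four coordinates overall.
\item Suppose that $z$ has a shortest path meeting $W$ to every site of $I$. Then $z$ agrees with the vertices of $W$ in every coordinate in which they agree with each other. This holds because $y^z_i=\min_{p\in W}(d(z,p)+y^p_i)$ for all $i\in I$.
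\end{enumerate}

\step{Step 1: cut the graph into slices.}
The \emph{depth} of a face is its distance from the outer face in the dual graph. Let $E_j$ be the set of edges between faces of depths $j$ and $j+1$. The faces around a vertex are pairwise equal or adjacent. So a vertex meets at most one set $E_j$, and meets it in exactly two edges. The sets $E_j$ therefore form vertex-disjoint cycles, and $E_0$ is the outer cycle. The faces of depth at most $j$ are connected to the outer face without crossing $E_j$, so they lie outside every cycle of $E_j$.

Choose a residue modulo $w$ for which the sets $E_j$, with $j\ge1$ in that residue class, have at most $N/w$ edges in total. These sets together with $E_0$ form the \emph{skeleton}. It has $O(K+N/w)$ edges.

Let $C$ be a skeleton cycle in $E_j$, and let $j'\le j+w$ be the next chosen index. The \emph{holes} of $C$ are the cycles of $E_{j'}$ inside $C$. The \emph{slice} $S_C$ is the connected graph of all vertices and edges that lie on or inside $C$ but not strictly inside a hole. Its faces are its outer face, its holes, and faces of $H$ with depths in $\{j+1,\dots,j'\}$.

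\step{Step 2: split each slice into regions.}
Build a spanning tree of the dual of $S_C$, rooted at the outer face, as follows. Attach each face of depth $j+1$ to the root. Attach each deeper face to a neighbor of depth one less. Attach each hole, as a leaf, to a neighboring face. Every root path has at most $w+1$ edges, and at most two of them cross the skeleton.

The edges of $S_C$ not crossed by this tree form a spanning tree $\tau$ of $S_C$. For $e\in\tau$, the edges of $S_C$ between the two components of $\tau-e$ are $e$ itself and the edges crossed by the dual tree path between the two faces at $e$. This cut has $O(w)$ edges, of which $O(1)$ are skeleton edges.

A tree of maximum degree three with at least two vertices has an edge whose removal leaves at most $3/4$ of the vertices on each side. Split $\tau$ recursively in this way, down to single vertices. We obtain a binary hierarchy of depth $O(\log N)$ of connected vertex sets, called \emph{regions}. A slice edge that leaves a region $R$ belongs to the cut of one of the $O(\log N)$ tree edges removed to form $R$. So $O(w\log N)$ slice edges leave $R$, and $O(\log N)$ of them are skeleton edges.

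The \emph{walls} of $R$ are the connected components of the skeleton restricted to $R$, except for holes that lie entirely in $R$. Each wall is either all of $C$ or is incident to a skeleton edge leaving $R$. Thus $R$ has $O(\log N)$ walls.

\step{Step 3: exits rarely change.}
Fix a vertex $u$ of $S_C$, a shortest-path tree of $H$ rooted at $u$, and a region $R\ni u$. For a site $s$, let $p$ be the last vertex of $R$ on the tree path from $u$ to $s$. We define the \emph{exit} of $s$ from $R$ as follows.
\begin{itemize}[leftmargin=2em]
\item If the path continues from $p$ along a slice edge, the exit is the next vertex of the path.
\item Otherwise $p=s$ or the next edge is outside the slice, so $p$ is a skeleton vertex. It is not on a hole that lies entirely in $R$, since a path that enters a hole must return to it. The exit is the wall containing $p$.
\end{itemize}
There are $O(w\log N)$ possible exits.

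No four sites, in order, have exits $\alpha,\beta,\alpha,\beta$ with $\alpha\ne\beta$. To see this, take the parts after $R$ of the two paths with exit $\alpha$, and add $\alpha$ itself if it is a wall. This is a connected subgraph containing the first and third sites. Do the same for $\beta$. The two subgraphs are disjoint inside $R$, because distinct walls are disjoint. They are disjoint outside $R$, because two tree paths with a common vertex after their last visit to $R$ have the same exit. This contradicts the crossing property.

A sequence over $\sigma$ symbols with no such alternation has at most $2\sigma-1$ runs~\cite{DS65}. Call $I\in\cI$ \emph{exceptional} for $u$ if, for some region containing $u$, the sites of $I$ do not all have the same exit. As $u$ lies in $O(\log N)$ regions, it has $O(w\log^2N)$ exceptional arcs.

\step{Step 4: count the patterns in one slice.}
Let $A$ be a set of vertices of $S_C$, and let $f_C$ be the number of skeleton edges in $S_C$. We claim that
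\begin{equation}\label{eq:slice}
\sum_{I\in\cI:\ C\text{ is live for }I}c_I(A)=O\bigl((|A|\,w+f_C)\log^2N\bigr).
\end{equation}
The exceptional pairs $(u,I)$ account for the first term. Consider any other pair for which $C$ is live. Every region containing $u$ has a single exit for $I$. The exit from the whole slice is the live wall $C$. The exit from $\{u\}$ is not a live wall. So there are a region $R$ and its child $R'\ni u$ such that the exit from $R$ is a live wall $W$ and the exit from $R'$ is not a live wall. Fix $I,R,R',W$. We count the patterns of the vertices $u$ that lead to this choice.

Suppose that the exit from $R'$ is a wall that is not live. By (F2), $u$ has the common pattern of that wall. This gives $O(\log N)$ patterns.

Suppose instead that the exit from $R'$ is a vertex $z$. Then $u$ and $z$ have the same pattern on $I$. From $z$ onward, the paths from $u$ to the sites of $I$ avoid $R'$. These subpaths also meet $W$: the last vertex of $R$ cannot be the predecessor of $z$, as the exit from $R$ would then be $z$.

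Let $Z$ be the set of all vertices $z$ that arise in this way. They lie in the component of $H-R'$ that contains the sites of $I$, and their distances to these sites are the same there as in $H$. They also lie on one face of this component, because they are neighbors of the connected set $R'$. Apply \cref{lem:unimodal} to $Z$ and to two consecutive sites of $I$. It shows that each pattern coordinate changes at most four times as we go around $Z$. By (F2), only $\ell_I(W)$ coordinates change at all. Hence $c_I(Z)\le1+4\ell_I(W)$.

The choice $I,R,R',W$ thus contributes $O(\ell_I(W)\log N)$ patterns. By (F1), the sum over $I$ is $O(|E(W)|\log N)$. Each region has two children, and the walls of regions at the same level of the hierarchy are disjoint. Summing over the $O(\log N)$ levels proves \eqref{eq:slice}.

\step{Step 5: sum over the slices.}
The \emph{home} of a terminal is the innermost skeleton cycle that has the terminal on or inside it. Let $A_C$ consist of the terminals whose home is $C$, together with one vertex from each hole of $C$ that has a terminal on or inside it.

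By (F2), if a skeleton cycle is not live for $I$, then all vertices on or inside it have the same pattern on $I$. Starting at the home of a terminal $u$, move outward to the first skeleton cycle $C$ that is live for $I$. Then $u$ has the same pattern as a vertex of $A_C$. If there is no such cycle, $u$ has the common pattern of the outer cycle. Therefore
\[
\sum_{I\in\cI}c_I(T)\le|\cI|+\sum_C\ \sum_{I:\ C\text{ is live for }I}c_I(A_C).
\]
A cycle with $|A_C|=1$ contributes at most $4|E(C)|$ by (F1). The sets $A_C$ with at least two members have at most $2k$ members in total. Indeed, their members correspond to the children of the branching nodes in a tree whose leaves are the terminals. We apply \eqref{eq:slice} to these sets. Since $|\cI|\le K$ and each skeleton edge lies in at most two slices, the theorem follows.
\end{proof}

\section{Searching with Patterns}\label{sec:search}
We now show that the number of patterns governs the space needed to find the best site.

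\begin{theorem}\label{thm:search}
Let $H$ be a connected plane graph with nonnegative integer lengths and sites $s_1,\dots,s_b$ on a face. Let $Y\subseteq V(H)$, and let $X$ be a list of vectors in $\mathbb Z^b$. Assume that $b$, $|X|$, $|Y|$, the distances and the absolute values of the entries are all $O(n)$. Suppose that
\[
\sum_{I\in\cI}\bigl(c_I(X)+c_I(Y)\bigr)\le\Phi
\]
for every family $\cI$ of disjoint arcs. For every fixed $\eps>0$ there is a data structure of size $O(|X|+|Y|+n^\eps\Phi)$ that, given the indices of $x\in X$ and $v\in Y$, returns $\min_i(x_i+y^v_i)$ in constant time.
\end{theorem}

The \emph{best site} of $v$ for $x$ is the first index that attains the minimum. We first prove two lemmas about a single step of the search. In both, the sites are split into $t\ge4$ consecutive \emph{blocks}, and the vertices of $Y$ have pairwise distinct patterns on $\{1,\dots,b\}$.

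\begin{lemma}\label{lem:three}
There are vectors $\pi^v\in\mathbb R^m$ for $v\in Y$, where $m\le2t$, and for each $x\in X$ there is a set of at most $t^4$ \emph{references} in $\mathbb R^m$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For distinct $u,v\in Y$, the vector $\pi^u-\pi^v$ has no zero entry, and no four of its entries, taken in order, alternate in sign.
\item Fix $x$. Consider a set of vertices of $Y$ on which the outcome of the test $\pi^v_j>r_j$ is constant, for every reference $r$ of $x$ and every coordinate $j$. Their best sites lie in at most three blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace each $x_i$ by $x_i+i/(2b)$. The best site of a vertex of $H$ is now the unique minimizer.

\step{Step 1: find a vector with a tie between opposite sides.}
Fix $x$, and fix one of the at most $t^4$ ways to cut the cyclic sequence of blocks into four nonempty groups. Inside the face of the sites, draw a new cycle $s'_1,\dots,s'_b$ and the edges $s_is'_i$. Give all new edges a length $M$ that exceeds the diameter of $H$ plus $\max_{i,j}|x_i-x_j|$. Call the resulting graph $H^+$ and its distances $d^+$, and regard the new cycle as its outer boundary. For $v\in V(H)$ we have $d^+(v,s'_i)=M+y^v_i$.

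Let $F(z)=\min_i(x_i+d^+(z,s'_i))$, and color each vertex $z$ by the group of the minimizing index. Each $s'_i$ gets the color of its own group.

Some inner face of $H^+$ contains vertices $z,z'$ whose colors are opposite groups. Suppose not, and map the four colors to the corners of a square. Each edge and each inner face can then be mapped continuously into one side of the square. This maps a disk to the boundary of the square so that the boundary of the disk winds around it once, which is impossible.

Let $a$ and $c$ be the minimizing indices of $z$ and $z'$. Put a new vertex $z^*$ in their common face, and join it to them by edges of lengths $\Lambda-F(z)$ and $\Lambda-F(z')$. Here $\Lambda$ is large enough that no existing distance changes. The vector $y^*$ of distances from $z^*$ to $s'_1,\dots,s'_b$ satisfies
\[
x_i+y^*_i\ge\Lambda\quad\text{for all }i,\qquad\text{with equality for }i\in\{a,c\}.
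\]
By \cref{lem:unimodal}, $g=y^v-y^*$ is unimodal for every $v\in Y$. If the best site $s$ of $v$ lies in one of the two groups that contain neither $a$ nor $c$, then
\begin{equation}\label{eq:dip}
g_s\le x_s+y^v_s-\Lambda<\min\{x_a+y^v_a,\ x_c+y^v_c\}-\Lambda=\min\{g_a,g_c\}.
\end{equation}

\step{Step 2: remove ties by smoothing.}
Let $(\Delta g)_i=g_{i+1}-g_i$, with cyclic indices, and let $S=(\mathrm{Id}+\eta\Delta)^b$ for a small $\eta>0$. The map $\mathrm{Id}+\eta\Delta$ preserves unimodality. Indeed, it inserts between every two consecutive entries a value that lies between them, and then deletes the old entries. Hence $S$ preserves unimodality too.

Let $g$ be unimodal and not constant, and let $i\ne j$. Then $(Sg)_i-(Sg)_j$ is a nonzero polynomial in $\eta$. Otherwise $(\Delta^hg)_i=(\Delta^hg)_j$ for all $h\le b$, so $g$ would be invariant under rotation by $j-i$. That is impossible, since the positions of its minimum form a proper cyclic interval.

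Only finitely many sequences matter: the differences $y^u-y^v$, and the differences $y^v-y^*$ from Step 1 over all choices. So we can fix one $\eta$ for which $S$ maps every nonconstant one among them to a sequence with distinct entries. As $S$ tends to the identity when $\eta\to0$, we can also ensure that $(Sg)_s<\min\{(Sg)_a,(Sg)_c\}$ in every instance of \eqref{eq:dip}.

\step{Step 3: read the answer from a short pattern.}
The \emph{portals} $p_1<\dots<p_m$ are the first and last sites of the blocks. Define
\[
\pi(y)_j=(Sy)_{p_{j+1}}-(Sy)_{p_j},\qquad\text{where }p_{m+1}=p_1.
\]
Let $\pi^v=\pi(y^v)$, and let the references of $x$ be the vectors $\pi(y^*)$.

Let $g$ be one of the nonconstant differences from Step 2. On the portals, $Sg$ is unimodal with distinct values, so it has exactly one local minimum. The entries of $\pi(g)$ therefore form one cyclic run of positive numbers and one of negative numbers. This proves (i). It also shows that the signs of $\pi(g)$ determine the portal that minimizes $Sg$.

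We claim that when \eqref{eq:dip} holds, this portal lies on the same side of $\{a,c\}$ as $s$. By symmetry assume $(Sg)_a<(Sg)_c$. The cyclic interval $\{i:(Sg)_i\le(Sg)_a\}$ contains $a$ and $s$ but not $c$. So it contains an end of the block of $s$, which is a portal different from $a$. The minimizing portal thus belongs to $\{i:(Sg)_i<(Sg)_a\}$. This set is a cyclic interval that contains $s$ and avoids $a$ and $c$, which proves the claim.

Finally, suppose that four vertices pass exactly the same tests and have best sites in four different blocks. Take a cut into four groups that separates these blocks, and consider its reference. Two of the vertices satisfy \eqref{eq:dip}, with best sites on different sides of $\{a,c\}$. Their minimizing portals are then different, although their signs are the same. This contradiction proves (ii).
\end{proof}

There are too many tests to perform one by one. The next lemma handles them together.

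\begin{lemma}\label{lem:tables}
Let $D\ge1$ be a constant integer, and let $q\ge2$ be an integer with $q^D\ge|Y|$. There is a data structure of size $O\bigl((|X|+|Y|)\,t^{5D+3}q^3\bigr)$ that, given $x$ and $v$, returns in constant time at most three blocks, one of which contains the best site.
\end{lemma}
\begin{proof}
The case $|Y|=1$ is trivial. For a set $Q\subseteq Y$ with $|Q|\ge2$ and a coordinate $j$, sort $Q$ by $\pi^v_j$. Split it into at most $q$ consecutive \emph{buckets} of size at most $\lceil|Q|/q\rceil$. The \emph{rounded pattern} of $v\in Q$ has one entry for each coordinate and each boundary between consecutive buckets, ordered by coordinate. The entry is $1$ if $v$ is above the boundary and $-1$ otherwise. Its length is some $L\le mq$.

Within one coordinate $j$, two rounded patterns disagree in only one direction, given by the sign of $\pi^u_j-\pi^v_j$. A forbidden configuration would therefore use four different coordinates and contradict \cref{lem:three}(i). Grouping by the number of ones and applying \cref{lem:trie}, we find that $Q$ has at most
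\[
\sum_{r=0}^L\bigl(r(L-r)+1\bigr)=O(t^3q^3)
\]
rounded patterns.

Start with $Q=Y$, and recurse on all buckets with at least two members, in all coordinates. The recursion has at most $D$ levels, and a vertex lies in at most $m^h$ sets at level $h\ge0$. In each such set it stores the number of its rounded pattern and its index in each of its $m$ buckets. This takes $O(t^D|Y|)$ space and does not depend on $x$.

Now fix $x$. A bucket in coordinate $j$ is \emph{cut} if the outcome of $\pi^v_j>r_j$ varies in it for some reference $r$ of $x$. Each set $Q$ has at most $mt^4$ cut buckets. Beginning with $Q=Y$, build a table with one entry for each rounded pattern of $Q$.
\begin{itemize}[leftmargin=2em]
\item If none of the $m$ buckets of the rounded pattern is cut, its vertices pass the same tests. The entry stores the at most three blocks given by \cref{lem:three}(ii).
\item Otherwise the entry names a coordinate whose bucket is cut, and points to the table of that bucket, which is built recursively once.
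\end{itemize}
There are $O((mt^4)^D)=O(t^{5D})$ tables for $x$, each of size $O(t^3q^3)$. A query visits at most $D$ of them.
\end{proof}

\begin{proof}[Proof of \cref{thm:search}]
Enlarging $n$ by a constant factor, assume $b,|Y|\le n$. Let
\[
D=\lceil12/\eps\rceil,\qquad q=\max\{2,\lceil n^{1/D}\rceil\},\qquad t=\max\{4,\lceil n^{1/D^2}\rceil\}.
\]
Then $t^{5D+3}q^3=O(n^{11/D})=O(n^\eps)$. Starting from the arc of all sites, split every arc $I$ with $|I|>1$ into $\min\{t,|I|\}$ blocks of nearly equal size, and recurse on the blocks. The resulting tree has depth at most $D^2$.

At an arc $I$, keep one member of $X$ and one member of $Y$ for each pattern on $I$. The best site within $I$ depends only on the two patterns. Build the structure of \cref{lem:tables} for these members, using only the sites of $I$. If $I$ has fewer than four blocks, all of them are candidates.

Write $i_I$ for the first site of $I$. For each block $J$ of $I$, each kept vector $y$ stores the number of its pattern on $J$ and the offset $y_{i_J}-y_{i_I}$. The quantity
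\[
\mu_I(x,y)=\min_{i\in I}\,(x_i-x_{i_I}+y_i-y_{i_I})
\]
depends only on the patterns of $x$ and $y$ on $I$. It is zero when $|I|=1$. Otherwise it is the minimum, over the at most three candidate blocks $J$, of $\mu_J(x,y)$ plus the two offsets. So it can be evaluated by visiting $O(3^{D^2})$ arcs, in constant time each.

Each member of $X$ and $Y$ stores its first entry and the number of its pattern at the root, which turns $\mu$ into the required minimum. Arcs at the same depth are disjoint, so the total size is $O(|X|+|Y|+n^\eps\Phi)$.
\end{proof}

\section{The Implication to Subset Distance Oracles}\label{sec:oracle}
We can now prove the main result. We assume that $G$ is simple and connected, since components can be treated separately.

\begin{theorem}[Subset distance oracle]\label{thm:oracle}
Let $G$ be an $n$-vertex undirected unweighted planar graph with $k$ terminals. For every fixed $\eps>0$ there is a data structure of size $O(n^\eps\sqrt{kn})$ that reports the exact distance between any two terminals in constant worst-case time. It can be built deterministically in polynomial time.
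\end{theorem}

Set $w=\lceil\sqrt{n/k}\rceil$, so that $n/w+kw=O(\sqrt{kn})$. In the next two lemmas, $G'$ is a connected subgraph of $G$ with $N$ vertices, and distances are measured in $G'$. We absorb logarithmic factors by rescaling $\eps$. A \emph{bond} is an edge cut whose two sides are both connected.

\begin{lemma}\label{lem:bond}
Let $B$ be a bond of $G'$ with at most $w$ edges, and let $U\subseteq V(G')$. There is a data structure of size $O(n^\eps|U|w)$ that, given $u,v\in U$, returns in constant time the length of a shortest $u$-to-$v$ walk that uses an edge of $B$.
\end{lemma}
\begin{proof}
Treat each side $H$ of the bond separately, for the queries with $v\in H$. Write the edges of $B$ as $a_ia'_i$ with $a_i\in H$, in the order of the dual cycle of $B$. Replace $a_ia'_i$ by a zero-length edge from $a_i$ to a new site $s_i$. The sites lie in order on one face.

After its last edge in $B$, the walk stays in $H$. Its length is therefore $\min_i(x^u_i+d_H(a_i,v))$, where $x^u_i=d_{G'}(u,a'_i)+1$. Apply \cref{thm:search} with the trivial bound $\Phi=2|U|w$.
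\end{proof}

\begin{lemma}\label{lem:path}
Let $P$ be a shortest path in $G'$, and suppose that $G'$ has $k'\ge1$ terminals. There is a data structure of size $O(n^\eps(N/w+k'w))$ that, given terminals $u,v$, returns in constant time an upper bound on $d_{G'}(u,v)$. The bound is exact if some shortest $u$-to-$v$ path meets $P$.
\end{lemma}
\begin{proof}
Write $P=p_0,\dots,p_h$. For $1\le i\le h$, consider the subgraph induced by the vertices at distance at least $i$ from $p_0$, and let $V_i$ be its component containing $p_i$. These sets are nested. Every vertex outside $V_i$ has a shortest path to $p_0$ that avoids $V_i$, so the edges leaving $V_i$ form a bond $B_i$. They join vertices at distances $i-1$ and $i$ from $p_0$, so the bonds are disjoint.

Call $i$ \emph{thin} if $|B_i|\le w$. At most $3N/w$ indices are not thin. The sets $V_i$ with thin $i$, together with $V(G')$ and $\emptyset$, form a chain. The differences between consecutive sets of this chain are called \emph{zones}. Number the zones that contain terminals in order, starting from zero.

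\step{Terminals in different zones.}
For each dyadic interval of zone numbers with terminals in both halves, choose a thin bond that separates the halves. Apply \cref{lem:bond} to this bond and to the terminals of the interval. Each terminal takes part in $O(\log n)$ such structures.

For a query, the highest bit in which the two zone numbers differ identifies an interval whose bond separates $u$ from $v$. A table of size $O(k')$ finds this bit. The answer is exact.

\step{Terminals in the same zone.}
All edges leaving a zone belong to at most two thin bonds. Apply \cref{lem:bond} to each of them and to the terminals of the zone. This handles shortest paths that leave the zone.

It remains to handle those that stay in the zone and meet $P$. The zone intersects $P$ in a subpath $Q=q_1,\dots,q_b$, none of whose edges belongs to a thin bond. Let $H$ be the component of the zone that contains $Q$. For terminals $u,v$ of $H$ we need
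\[
\min_i\bigl(d_H(u,q_i)+d_H(q_i,v)\bigr).
\]
If $b\le2$, each terminal stores its distances to $Q$. Otherwise cut $H$ open along $Q$, duplicating the edges and inner vertices of $Q$. The resulting graph $H'$ has a face bounded by a simple cycle of length $2(b-1)$, made of two copies $q^L_1,\dots,q^L_b$ and $q^R_1,\dots,q^R_b$ of $Q$. A terminal on $Q$ is represented by either of its copies.

Since $Q$ is a shortest path, a shortest path from $u$ to $q_i$ can be chosen to follow $Q$ once it reaches it. Hence
\[
d_H(u,q_i)=\min\{d_{H'}(u,q_i^L),\ d_{H'}(u,q_i^R)\}.
\]
So four instances of \cref{thm:search} suffice, one for each choice of a copy of $Q$ for $u$ and a copy for $v$. If $H$ has $N_H$ vertices and $k_H$ terminals, \cref{thm:count} applies to the vectors of both $u$ and $v$, and gives
\[
\Phi=O\bigl((b+N_H/w+k_Hw)\log^2n\bigr).
\]
Zones are disjoint, and the values of $b$ over the zones with terminals sum to at most $k'+3N/w$. This proves the size bound. Every value returned is the length of a $u$-to-$v$ walk, so their minimum has the required properties.
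\end{proof}

\begin{proof}[Proof of \cref{thm:oracle}]
Let $f=\lceil n^\eps\rceil$. We describe a recursive construction for a connected subgraph $G'$ with $N$ vertices and $k'\ge1$ terminals. If $N<3$ we store the distances explicitly.

Take a BFS tree of $G'$, and add edges to triangulate $G'$. The added edges serve only to define the decomposition. The duals of the non-tree edges form a tree of maximum degree three on the fewer than $2N$ faces. Root this dual tree. Repeatedly \emph{mark} a lowest node whose remaining subtree has more than $N/(3f)$ nodes, and discard that subtree. Then close the set of marked nodes under lowest common ancestors. This marks $O(f)$ faces. Each component $\Gamma$ of unmarked faces has at most $N/(3f)$ faces and at most two marked neighbors.

Choose the BFS root paths of all corners of marked faces, and apply \cref{lem:path} to each of these $O(f)$ paths.

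A component $\Gamma$ is separated from all other faces by the fundamental cycles of at most two edges. The vertices of these cycles lie on at most four chosen paths, which we call the paths of $\Gamma$. Let $V_\Gamma$ be the set of corners of faces of $\Gamma$ that do not lie on the paths of $\Gamma$. All faces around such a vertex belong to $\Gamma$. Consequently:
\begin{itemize}[leftmargin=2em]
\item the sets $V_\Gamma$ are disjoint and have at most $N/f$ vertices each;
\item every edge leaving $V_\Gamma$ ends on a path of $\Gamma$;
\item every vertex outside all the sets $V_\Gamma$ lies on a chosen path.
\end{itemize}
Recurse on each component of each $G'[V_\Gamma]$ that contains a terminal. For each level of the recursion, a terminal stores its subgraph, its index there, and pointers to its at most four paths.

To answer a query $(u,v)$ in $G'$, first suppose that $u$ is outside all the sets $V_\Gamma$. Then we query a chosen path through $u$, and the answer is exact. If $u\in V_\Gamma$, we query the paths of $\Gamma$. We also query recursively if $v$ lies in the same component of $G'[V_\Gamma]$, and we return the minimum. This is correct because a shortest path from $u$ either meets a path of $\Gamma$ or stays in that component.

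The recursion has $O(1/\eps)$ levels, so a query takes constant time. The subgraphs at one level are vertex-disjoint. The total size is therefore $O(fn^\eps(n/w+kw))=O(n^{2\eps}\sqrt{kn})$, and rescaling $\eps$ gives the stated bound.

\paragraph{Preprocessing.}
Every step above is constructive and deterministic. The numbers $M$ and $\Lambda$ in \cref{lem:three} are explicit. The number $\eta$ only has to be smaller than the positive roots of polynomially many nonzero polynomials, whose degrees and coefficient lengths are polynomial in $n$. So it can be taken to be $2^{-\mathrm{poly}(n)}$, and the construction runs in polynomial time. These numbers are used only to fill the tables. The oracle itself stores only indices, distances and differences of distances, each of $O(\log n)$ bits.
\end{proof}

\end{document}
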